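\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Laplace expansions as Betti tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coefficients of any fixed monomial in the terms of the
first-column expansion of a dual Jacobi--Trudi determinant are the Betti
numbers of a pure resolution. This determines all linear inequalities between
these terms which depend only on the row indices. It also shows that each such
inequality which holds at nonnegative values of the variables holds
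coefficientwise. We apply the result to the conjectures of Sokal and Stanley on
Hadamard products and verify them when one of the two alphabets has at most
three letters. The conjectures remain open in general.
\end{abstract}
\maketitle

\section*{Introduction}

Many inequalities between the coefficients of a polynomial with negative real
roots come from polynomials with nonnegative coefficients. The basic example is
the Toeplitz matrix $(e_{j-i}(y))$ of elementary symmetric functions. It is
totally nonnegative when $y\ge0$, and its minors, the dual Jacobi--Trudi
determinants, are skew Schur functions. It is often hard to decide whether a
numerical inequality has such an explanation. Recent results in this direction
can be found in~\cite{P,S}.

A well-known instance is the theorem of Mal\'o~\cite{Ma}, by which the Hadamard
product $(e_{j-i}(x)e_{j-i}(y))$ is totally nonnegative for $x,y\ge0$. Sokal
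conjectured that its minors have nonnegative coefficients. This was proved for
ribbon-like skew shapes by Angarone, Kim, Oh and Soskin~\cite{AKOS}. A stronger
conjecture, in which Schur functions are replaced by monomial symmetric
functions, is attributed to Stanley. Hadamard products of totally nonnegative
matrices need not be totally nonnegative. A proof must therefore use properties
of dual Jacobi--Trudi matrices which do not follow from total nonnegativity.

In this paper we find all such inequalities of one natural kind. Let
$T_1-T_2+\dots\pm T_n$ be the expansion of a dual Jacobi--Trudi determinant
along its first column. For a totally nonnegative matrix, the partial sums of
this expansion are alternately upper and lower bounds for the determinant
(Gantmacher and Krein~\cite{GK}). We show in Theorem~\ref{thm2} that much more
is true here. When the row indices are fixed, the linear inequalities satisfied
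by the $T_i$ are exactly the Boij--S\"oderberg inequalities for a pure
resolution, and all of them hold coefficientwise.

The resolution is constructed in Theorem~\ref{thm1}. We resolve a simple module
by projective modules over a parabolic subalgebra with abelian nilradical, and
pair the result with a Rees module. The categorification of Jacobi--Trudi
determinants by BGG complexes goes back to Zelevinsky~\cite{Z} and
Akin~\cite{A}. Equivariant pure resolutions were constructed by Eisenbud,
Fl\o ystad and Weyman~\cite{EFW}, and squarefree pure complexes were studied by
Fl\o ystad~\cite{F}. The passage from resolutions to inequalities is the
theorem of Eisenbud--Schreyer~\cite{ES} and Boij--S\"oderberg~\cite{BS}.

We do not settle the conjectures of Sokal and Stanley. We prove the stronger of
the two, for all partitions, when one alphabet has at most three letters and
the other is arbitrary, together with a slight extension of this case.

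Section~\ref{MR} fixes the notation and contains the statements. The two
theorems are proved in Section~\ref{PT}, and Hadamard products are treated in
Section~\ref{HP}.

\section{The main results}\label{MR}

\subsection{}\label{MR.10}
Let $\lie g$ be a complex reductive Lie algebra with Cartan subalgebra
$\lie h$, positive roots $R^+$, coroots $h_\beta$ and Weyl group $W$. All
modules are semisimple over $\lie h$. Write $V(\lambda)$ for the simple module
with dominant integral highest weight $\lambda$. Fix a weight $\rho$ equal to
$1$ on every simple coroot, and set $w\cdot\lambda=w(\lambda+\rho)-\rho$.

Fix $\xi\in\lie h$ with $\beta(\xi)\in\{0,1\}$ for all $\beta\in R^+$. Let
$\lie l$ be the centralizer of $\xi$, and put
\[
\Psi=\{\beta\in R^+:\beta(\xi)=1\},\qquad
\lie u=\bigoplus_{\beta\in\Psi}\lie g_\beta,\qquad
\lie p=\lie l\ltimes\lie u .
\]
The ideal $\lie u$ is abelian. Let $F(\nu)$ be the finite-dimensional simple
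$\lie l$-module of highest weight $\nu$, regarded as a $\lie p$-module with
trivial action of $\lie u$. Let $W^k$ be the set of $w\in W$ of length $k$ such
that $w\rho$ is dominant for $\lie l$.

\subsection{}\label{MR.20}
Let $V_1,\dots,V_L$ be finite-dimensional simple $\lie g$-modules on each of
which $\xi$ has at most two eigenvalues. Write $V_p=V_p^+\oplus V_p^-$, where
$V_p^+$ is the eigenspace of the largest eigenvalue and $V_p^-$ is the other
eigenspace, possibly zero. For $J\subset\{1,\dots,L\}$ set
\[
V_J=\bigotimes_{p\in J}V_p^-\otimes\bigotimes_{p\notin J}V_p^+ .
\]
Give $S=\C[s_1,\dots,s_L]$ its $\Z^L$-grading. Let $S(-J)$ be the free module
with one generator, of the same degree as $\prod_{p\in J}s_p$.

\begin{thm}\label{thm1}
For all dominant integral weights $\lambda,\mu$ there is a finitely generated
$\Z^L$-graded $S$-module whose minimal free resolution has $k$-th term
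\[
\bigoplus_{J}\ \bigoplus_{w\in W^k}
\Hom_{\lie l}\bigl(F(w\cdot\lambda),\,V_J\otimes F(\mu)\bigr)\otimes S(-J).
\]
\end{thm}

\subsection{}\label{MR.30}
Let $e_k$ and $m_\nu$ be the elementary and monomial symmetric functions, with
$e_k=0$ for $k<0$. For polynomials or power series we write $f\succeq f'$ if
all coefficients of $f-f'$ are nonnegative.

Given integers $\ell_1>\dots>\ell_n$ and $a_1>\dots>a_n$, consider the dual
Jacobi--Trudi matrix $M=(e_{\ell_i-a_j}(y))_{1\le i,j\le n}$. Let $M^{(i)}$ be
obtained from $M$ by deleting row $i$ and the first column. Then
\[
\det M=\sum_{i=1}^n(-1)^{i-1}T_i,\qquad T_i=e_{\ell_i-a_1}(y)\det M^{(i)} .
\]
For a real function $g$ on $\{\ell_1,\dots,\ell_n\}$, denote its divided
differences by
\[
g[\ell_1,\dots,\ell_d]=\sum_{i=1}^d g(\ell_i)
\prod_{j\le d,\ j\ne i}(\ell_i-\ell_j)^{-1}.
\]

\begin{thm}\label{thm2}
Fix $\ell_1>\dots>\ell_n$ and $g$, and set
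$T_g=\sum_{i=1}^n(-1)^{i-1}g(\ell_i)T_i$. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $T_g\succeq0$ for all integers $a_1>\dots>a_n$.
\item $T_g(y)\ge0$ for all integers $a_1>\dots>a_n$ and all finite sequences
$y$ of nonnegative real numbers.
\item $g[\ell_1,\dots,\ell_d]\ge0$ for $1\le d\le n$.
\end{enumerate}
\end{thm}

For example, if $n=3$ then $(\ell_1-\ell_2)T_2\succeq(\ell_1-\ell_3)T_3$,
whereas the Gantmacher--Krein inequality is $T_2\ge T_3$. The conclusion cannot
be improved to Schur positivity. Indeed, for $\ell=(4,3,2)$ and $a=(2,1,0)$ the
Schur expansion is $T_2-2T_3=s_{321}-s_{222}+s_{2211}$.

\subsection{}\label{MR.40}
The case of a quadratic function $g$ can be stated in terms of Kostka numbers.
Let $\lambda'$ denote the partition conjugate to $\lambda$.

\begin{cor}
Let $\lambda$ be a partition, and let $\alpha$ be a composition of $|\lambda|$
with $L$ positive parts. Let $\alpha^{pq}$ be obtained from $\alpha$ by
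replacing the two parts $\alpha_p,\alpha_q$ with their sum. Then
\[
2\sum_{p<q}K_{\lambda',\alpha^{pq}}\le
(L-\lambda_1)(L-\lambda_2+1)\,K_{\lambda',\alpha}.
\]
\end{cor}

\subsection{}\label{MR.50}
Let $\phi$ be the ring homomorphism on symmetric functions defined by
$\phi(e_k)=e_k(x)e_k(y)$.

\begin{conj}[Stanley]
We have $\phi(m_\nu)\succeq0$ for every partition $\nu$.
\end{conj}

The nonzero minors of $(e_{j-i}(x)e_{j-i}(y))$ are images under $\phi$ of skew
Schur functions. Hence this statement implies Sokal's conjecture. We establish
the following case.

\begin{prop}
Suppose that at most three entries of $\alpha$ lie strictly between $0$ and
$\nu_1$. Then the coefficient of $x^\alpha y^\beta$ in $\phi(m_\nu)$ is
nonnegative for every $\beta$. In particular, both conjectures hold when
$x=(x_1,x_2,x_3)$ and $y$ is arbitrary.
\end{prop}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{PT}

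\subsection{}\label{PT.10}
Let $\mathcal P$ be the category of $\lie p$-modules which are direct sums of
finite-dimensional simple $\lie l$-modules. If $E$ is such a direct sum, then
$P(E)=\bu(\lie p)\otimes_{\bu(\lie l)}E$ is projective in $\mathcal P$. For
$N\in\mathcal P$ the tensor identity gives $N\otimes P(E)\cong P(N\otimes E)$.
Denoting coinvariants by a subscript, we obtain a natural isomorphism
\begin{equation}\label{coinv}
(N\otimes P(E))_{\lie p}\cong(N\otimes E)_{\lie l}.
\end{equation}

By~\cite{L}, the module $V(\lambda)$ has a finite resolution whose $k$-th term
is the sum of the generalized Verma modules
$\bu(\lie g)\otimes_{\bu(\lie p)}F(w\cdot\lambda)$, $w\in W^k$. Twist it by the
Chevalley involution and restrict to $\lie p$. The result is a projective
resolution $P^\lambda_\bullet$ of $V(\lambda)^*$ in $\mathcal P$, with
\[
P_k^\lambda=\bigoplus_{w\in W^k}P\bigl(F(w\cdot\lambda)^*\bigr).
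\]
Define a complex
$C^\lambda_\bullet(N)=(N\otimes P^\lambda_\bullet)_{\lie p}$. By \eqref{coinv},
\begin{equation}\label{terms}
C_k^\lambda(N)\cong\bigoplus_{w\in W^k}\Hom_{\lie l}(F(w\cdot\lambda),N).
\end{equation}
Thus $C^\lambda_\bullet$ is an exact functor which commutes with direct sums.
The weights $w\cdot\lambda$ are pairwise distinct, so
$C^\lambda_\bullet(F(\nu))$ has at most one nonzero term. Consequently,
\begin{equation}\label{zero}
\lie uN=0\ \Longrightarrow\
\text{all differentials of }C^\lambda_\bullet(N)\text{ vanish.}
\end{equation}

\subsection{}\label{PT.20}
\begin{lem}
Let $X$ be a finite-dimensional $\lie g$-module and let $\nu$ be dominant
integral for $\lie g$. Then $C^\lambda_\bullet(X\otimes F(\nu))$ has no
homology in positive degrees. The dimension of its homology in degree zero is
the multiplicity of $V(\lambda)$ in $X\otimes V(\nu)$.
\end{lem}

\begin{proof}
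Write $X\otimes V(\lambda)^*=\bigoplus_j V(\kappa_j)^*$. The complexes
$X\otimes P^\lambda_\bullet$ and $\bigoplus_jP^{\kappa_j}_\bullet$ are
projective resolutions of this module in $\mathcal P$, so they are homotopy
equivalent. Hence $C_\bullet^\lambda(X\otimes F(\nu))$ is homotopy equivalent
to $\bigoplus_jC_\bullet^{\kappa_j}(F(\nu))$. Since $\nu$ and $\kappa_j$ are
dominant, the equality $w\cdot\kappa_j=\nu$ forces $w=1$ and $\kappa_j=\nu$.
Both assertions now follow from \eqref{terms}.
\end{proof}

\subsection{}\label{PT.30}
\begin{lem}
For every $I\subset\{1,\dots,L\}$, the $\lie p$-module
$F(\mu)\otimes\bigotimes_{p\in I}V_p^+$ is a direct sum of modules $F(\nu)$
with $\nu$ dominant integral for $\lie g$.
\end{lem}

\begin{proof}
The module $F(\mu)$ is the top $\xi$-eigenspace of $V(\mu)$. Thus each tensor
factor lies in a finite-dimensional $\lie g$-module and is annihilated by
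$\lie u$. By $\lie{sl}_2$-theory, all its weights are nonnegative on $h_\beta$
for $\beta\in\Psi$. These two properties, annihilation by $\lie u$ and
nonnegativity, pass to the tensor product. The highest weight of a simple
summand is also nonnegative on the positive coroots of $\lie l$, and so it is
dominant for $\lie g$.
\end{proof}

\subsection{}\label{PT.40}
\begin{proof}[Proof of Theorem \ref{thm1}]
Inside $V_p\otimes\C[s_p]$, consider
\[
\mathcal V_p=V_p^+\otimes\C[s_p]\ \oplus\ V_p^-\otimes s_p\C[s_p].
\]
We have $\lie uV_p^+=0$ and $\lie uV_p^-\subset V_p^+$. Hence $\mathcal V_p$ is
a $\lie p$-submodule and $\lie u\mathcal V_p\subset s_p\mathcal V_p$. Put
\[
N=\mathcal V_1\otimes\dots\otimes\mathcal V_L\otimes F(\mu).
\]
This is a $\Z^L$-graded $S$-module with a commuting action of $\lie p$. As a
module over $\lie l$ and $S$, it is
$\bigoplus_JV_J\otimes F(\mu)\otimes S(-J)$. By \eqref{terms},
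$C^\lambda_\bullet(N)$ is a complex of free $S$-modules with the terms listed
in the theorem. Since $\lie u$ annihilates $N/(s_1,\dots,s_L)N$, this complex
is minimal by \eqref{zero}.

It remains to check exactness in positive homological degrees, and we do so in
each multidegree $\mathbf d\in\Z_{\ge0}^L$. Let $I=\{p:d_p=0\}$. As a
$\lie p$-module,
\begin{equation}\label{piece}
N_{\mathbf d}\cong\Bigl(\bigotimes_{p\notin I}V_p\Bigr)\otimes
\Bigl(F(\mu)\otimes\bigotimes_{p\in I}V_p^+\Bigr).
\end{equation}
The first factor is a $\lie g$-module. By Lemmas~\ref{PT.30} and~\ref{PT.20},
the complex $C^\lambda_\bullet(N)_{\mathbf d}=C^\lambda_\bullet(N_{\mathbf d})$
has no homology in positive degrees.
\end{proof}

\subsection{}\label{PT.50}
We now specialize to $\lie g=\lie{gl}_n$.

\begin{prop}
Let $\alpha=(\alpha_1,\dots,\alpha_L)$ have positive entries, and let $t_i$ be
the coefficient of $y^\alpha$ in $T_i$. There is a finitely generated
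$\Z$-graded $S$-module whose minimal free resolution has, in homological degree
$i-1$, exactly $t_i$ generators, all of degree $L+a_1-\ell_i$. Here
$1\le i\le n$, and there are no other terms.
\end{prop}

\begin{proof}
If some $\alpha_p$ exceeds $n$, then all the $t_i$ vanish. Otherwise take
\begin{gather*}
\xi=\operatorname{diag}(1,0,\dots,0),\qquad \rho=(n-1,\dots,1,0),\\
\lambda=\ell-\rho,\qquad\mu=a-\rho,\qquad
V_p=\textstyle\bigwedge^{\alpha_p}\C^n .
\end{gather*}
Then $\lie l=\lie{gl}_1\oplus\lie{gl}_{n-1}$, and $\xi$ acts by $1$ on $V_p^+$
and by $0$ on $V_p^-$. The set $W^{i-1}$ consists of the single permutation
$w_i$ with
$w_i\ell=(\ell_i,\ell_1,\dots,\ell_{i-1},\ell_{i+1},\dots,\ell_n)$.

Let $U=V_1\otimes\dots\otimes V_L=\bigoplus_JV_J$. The dimension of the weight
space $U_\gamma$ is the number of $0$--$1$ matrices with row sums $\gamma$ and
column sums $\alpha$. This is the coefficient of $y^\alpha$ in
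$e_{\gamma_1}\cdots e_{\gamma_n}$. The Weyl character formula for $\lie l$
gives
\[
\dim\Hom_{\lie l}(F(w_i\cdot\lambda),U\otimes F(\mu))
=\sum_{v\in S_1\times S_{n-1}}\sgn(v)\dim U_{vw_i\ell-a}=t_i .
\]
Comparing the eigenvalues of $\xi$, we see that $V_J$ contributes to this space
only if $L-|J|=\ell_i-a_1$. Now apply Theorem~\ref{thm1} and pass to the total
degree.
\end{proof}

\subsection{}\label{PT.60}
The pure diagram attached to integers $d_0<\dots<d_r$ is the table with entry
$\prod_{j\ne k}|d_j-d_k|^{-1}$ in homological degree $k$ and internal degree
$d_k$, for $0\le k\le r$, and with all other entries zero. We use the following
theorem, proved in \cite{ES} for Cohen--Macaulay modules and in \cite{BS} in
general: \emph{the Betti table of a finitely generated graded module over a
standard graded polynomial ring over a field is a nonnegative rational linear
combination of pure diagrams.}

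\begin{proof}[Proof of Theorem \ref{thm2}]
Assume (iii). Since $T_g$ is symmetric, it is enough to consider a monomial
$y^\alpha$ as in Proposition~\ref{PT.50}. The Betti table given there has at
most one nonzero entry in each homological degree. So a pure diagram occurring
in it has degree sequence $(L+a_1-\ell_i)_{1\le i\le d}$ for some $d\le n$.
Hence there are $c_1,\dots,c_n\ge0$ with
\[
t_i=\sum_{d\ge i}c_d\prod_{j\le d,\ j\ne i}|\ell_i-\ell_j|^{-1}.
\]
The product $\prod_{j\le d,\,j\ne i}(\ell_i-\ell_j)$ has sign $(-1)^{i-1}$.
Therefore the coefficient of $y^\alpha$ in $T_g$ is
$\sum_dc_d\,g[\ell_1,\dots,\ell_d]\ge0$. This proves (i), and (i) clearly
implies (ii).

Assume (ii). Take $y$ to consist of $m$ copies of $1/m$ and let $m\to\infty$,
so that $e_k\to1/k!$. We find that
\begin{equation}\label{exp}
\det\Bigl(\frac{g_{ij}}{(\ell_i-a_j)!}\Bigr)_{1\le i,j\le n}\ge0
\end{equation}
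whenever $a_1\le\ell_n$. Here $g_{i1}=g(\ell_i)$ and $g_{ij}=1$ for $j>1$.

Fix $d$. Put $a_j=-K-j$ for $j\le d$ and $a_j=-K'-j$ for $j>d$, where $K'\ge K$
are large. The minor of \eqref{exp} in the last $n-d$ columns and a set $I$ of
rows equals
\[
\prod_{i<i',\ i,i'\in I}(\ell_i-\ell_{i'})\Big/\prod_{i\in I}(\ell_i+K'+n)!
\ >0 .
\]
The sum $\sum_{i\in I}\ell_i$ is minimal only for $I=\{d+1,\dots,n\}$. As
$K'\to\infty$, the ratio of any other of these minors to that one therefore
tends to zero. Expanding \eqref{exp} along the last $n-d$ columns, we conclude
that its leading principal minor of order $d$ is nonnegative.

Multiply row $i$ of this minor by $(\ell_i+K+d)!$. For $j>1$, column $j$
becomes a monic polynomial of degree $d-j$ evaluated at the $\ell_i$. Column
operations among these columns replace it by $(\ell_i^{d-j})_i$. The first
column becomes $g(\ell_i)K^{d-1}(1+O(K^{-1}))$. Dividing by $K^{d-1}$ and
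letting $K\to\infty$, we obtain
\[
0\le\det\bigl(g(\ell_i),\ell_i^{d-2},\dots,\ell_i,1\bigr)_{1\le i\le d}
=g[\ell_1,\dots,\ell_d]\prod_{i<j\le d}(\ell_i-\ell_j),
\]
which is (iii).
\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary \ref{MR.40}]
Use the notation of \ref{PT.50} with $\mu=0$ and $n\ge|\lambda|+3$. Put
$\theta_i=\ell_i-a_1=\lambda_i-i+1$ and
\[
B_r=\sum_i(-1)^{i-1}\binom{\theta_i}{r}t_i .
\]
Let $\chi_I$ be the Euler characteristic of the resolution in the multidegree
with entries $0$ on $I$ and $1$ elsewhere. A summand $S(-J)$ contributes to
$\chi_I$ exactly when $I\cap J=\emptyset$. In homological degree $i-1$ we have
$L-|J|=\theta_i$, so $B_r=\sum_{|I|=r}\chi_I$.

We compute $\chi_I$ from \eqref{piece} and Lemma~\ref{PT.20}. The multiplicity
of $V(\lambda)$ in $U$ is $K_{\lambda',\alpha}$, and $V_p^+$ has the same
highest weight as $V_p$. Hence $\chi_I=K_{\lambda',\alpha}$ for $|I|\le1$. By
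Pieri's rule, the highest weights of $V_p^+\otimes V_q^+$ are those of
$V_p\otimes V_q$, with the highest weight of
$\bigwedge^{\alpha_p+\alpha_q}\C^n$ omitted. Hence
$\chi_{\{p,q\}}=K_{\lambda',\alpha}-K_{\lambda',\alpha^{pq}}$.

The divided differences of $g(u)=(u-\ell_1)(u-\ell_2)$ are $0,0,1,0,\dots$, and
$g(\ell_i)=(\theta_i-\lambda_1)(\theta_i-\lambda_2+1)$. Theorem~\ref{thm2}
gives
\[
2B_2+(2-\lambda_1-\lambda_2)B_1+\lambda_1(\lambda_2-1)B_0\ge0 .
\]
Substituting the values of $B_0,B_1,B_2$ completes the proof.
\end{proof}

\section{Conjecture \ref{MR.50} and Hadamard products}\label{HP}

We first extract two cubic inequalities from Theorem~\ref{thm2}. We then use
them to compare power sums of the roots of a cubic Hadamard product. Numerical
cubic inequalities of a similar kind, for sums of independent Bernoulli
variables, were found by Hillion and Johnson~\cite{HJ}.

\subsection{}\label{HP.10}
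Fix $K\ge0$ and abbreviate $f_k=e_{K+k}(y)$.

\begin{lem}
Each of the following is $\succeq0$:
\begin{gather*}
f_1^2-f_0f_2,\qquad f_2^2-f_1f_3,\qquad f_1f_2-f_0f_3,\\
2f_1^3-3f_0f_1f_2+f_0^2f_3,\qquad 2f_2^3-3f_1f_2f_3+f_0f_3^2 .
\end{gather*}
\end{lem}

\begin{proof}
The first three are Schur functions. For the fourth, take
$\ell=(K+3,K+2,K+1)$ and $a=(2,1,0)$. Then
\[
T_1=f_1(f_1^2-f_0f_2),\qquad T_2=f_0(f_1f_2-f_0f_3).
\]
The function $g(u)=u-\ell_3$ has divided differences $2,1,0$. By
Theorem~\ref{thm2} we get $2T_1-T_2\succeq0$, as required.

For the fifth, work with $L\ge K+3$ variables and use
$e_k(y)=y_1\cdots y_L\,e_{L-k}(y^{-1})$. Up to a monomial factor, this turns
the fifth expression into the fourth in the variables $y^{-1}$, with $K$
replaced by $L-K-3$.
\end{proof}

\subsection{}\label{HP.20}
Let $u_1,u_2,u_3$ be indeterminates, and let $c_1,c_2,c_3$ be polynomials in
other variables. Set
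\[
Q=1-c_1e_1(u)t+c_2e_2(u)t^2-c_3e_3(u)t^3=\prod_{i=1}^3(1-\sigma_it),
\qquad Q_i=Q|_{u_i=0},
\]
where the $\sigma_i$ lie in a splitting field. Put
$\pi_k=\sigma_1^k+\sigma_2^k+\sigma_3^k$, and define $\pi_k^{(i)}$ by
$Q_i/Q=\sum_{k\ge0}\pi_k^{(i)}t^k$.

\begin{lem}
We have $\pi_k=\sum_i\pi_k^{(i)}$ and $\pi_0^{(i)}=1$. Suppose that
\[
c_1\succeq0,\qquad D=c_1^2-c_2\succeq0,\qquad E=2c_1^3-3c_1c_2+c_3\succeq0 .
\]
Then $\pi_{k+1}^{(i)}\succeq c_1u_i\,\pi_k^{(i)}\succeq0$ for all $k\ge0$.
\end{lem}

\begin{proof}
The polynomial $Q$ has degree at most one in each $u_i$, so
$t\,\partial_tQ=\sum_i(Q-Q_i)$. Hence
$\sum_k\pi_kt^k=3-t\,\partial_tQ/Q=\sum_iQ_i/Q$.

Put $v_i=u_it/(1-c_1u_it)\succeq0$. A comparison of coefficients shows that
\[
Q=\bigl(1-De_2(v)-Ee_3(v)\bigr)\prod_{i=1}^3(1-c_1u_it).
\]
Setting $u_3=0$ gives the corresponding formula for $Q_3$, and so
\[
(1-c_1u_3t)\frac{Q_3}{Q}
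=1+\frac{Dv_3(v_1+v_2)+Ev_1v_2v_3}{1-De_2(v)-Ee_3(v)}\succeq0 .
\]
This says that $\pi_{k+1}^{(3)}\succeq c_1u_3\pi_k^{(3)}$ for all $k$.
Nonnegativity follows by induction on $k$, and the cases $i=1,2$ follow by
symmetry.
\end{proof}

\subsection{}\label{HP.30}
Let $x=(x_1,x_2,x_3)$, and let $y$ have at least $K$ letters, so that
$f_0\ne0$. Choose $r_1,r_2,r_3$ in a splitting field such that
$e_k(r)=e_k(x)f_k/f_0$ for $1\le k\le3$.

\begin{lem}
For every partition $\kappa$, the element $f_0^{\kappa_1}m_\kappa(r)$ is a
polynomial in $x,y$ with nonnegative coefficients.
\end{lem}

\begin{proof}
The element vanishes if $\kappa$ has more than three parts. Since
$f_0\,r_1r_2r_3=f_3\,x_1x_2x_3\succeq0$, we may assume that $\kappa=(a+b,b,0)$
with $a,b\ge0$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
\sigma_i=f_0r_i,\qquad\bar\sigma_i=f_0r_jr_k,\qquad\bar x_i=x_jx_k .
\]
The $\sigma_i$ arise as in \ref{HP.20} from
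\[
u=x,\qquad(c_1,c_2,c_3)=(f_1,\,f_0f_2,\,f_0^2f_3),
\]
and the $\bar\sigma_i$ arise from
\[
u=\bar x,\qquad(c_1,c_2,c_3)=(f_2,\,f_1f_3,\,f_0f_3^2).
\]
In both cases the hypotheses of Lemma~\ref{HP.20} hold by Lemma~\ref{HP.10}. We
mark the quantities attached to the second case with a bar.

If $ab=0$, then $f_0^{a+b}m_\kappa(r)$ is $1$, $\pi_a$ or $\bar\pi_b$, and we
are done. Suppose that $a\ge b>0$. Since $\sigma_i\bar\sigma_i=f_0f_3\,e_3(x)$,
we have
\[
f_0^{a+b}m_\kappa(r)=\sum_{i\ne j}\sigma_i^a\bar\sigma_j^b
=\pi_a\bar\pi_b-\bigl(f_0f_3\,e_3(x)\bigr)^b\pi_{a-b}.
\]
On the other hand, Lemma~\ref{HP.20} gives
\[
\pi_a\bar\pi_b\succeq\sum_i\pi_a^{(i)}\bar\pi_b^{(i)}
\succeq\sum_i(f_1x_i)^b\,\pi_{a-b}^{(i)}\,(f_2\bar x_i)^b
=\bigl(f_1f_2\,e_3(x)\bigr)^b\pi_{a-b}.
\]
The assertion follows because $f_1f_2\succeq f_0f_3\succeq0$. If $b\ge a>0$,
the same argument applies with the barred and unbarred quantities interchanged.
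\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition \ref{MR.50}]
We may assume that $n=\nu_1$ is positive. Let $z=(z_1,\dots,z_n)$. Applying
$\phi$ to the dual Cauchy identity gives
\begin{equation}\label{cauchy}
\prod_{i=1}^n\ \sum_{k\ge0}e_k(x)e_k(y)z_i^k
=\sum_{\kappa_1\le n}\phi(m_\kappa)\,e_\kappa(z).
\end{equation}
The $e_\kappa(z)$ with $\kappa_1\le n$ are linearly independent. Each factor on
the left has degree at most one in each $x_j$. So the coefficient of $x^\alpha$
vanishes if an entry of $\alpha$ exceeds $n$.

Otherwise, let $K$ be the number of entries equal to $n$. We may add variables
to either alphabet and permute them. Thus we may assume that
$\alpha=(\alpha_1,\alpha_2,\alpha_3,n,\dots,n)$ has $K+3$ entries, and that $y$
has at least $K$ letters. A monomial divisible by $(x_4\cdots x_{K+3})^n$ must
take $x_4\cdots x_{K+3}$ from every factor. Hence the coefficient of
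$(x_4\cdots x_{K+3})^n$ on the left of \eqref{cauchy} is
\[
e_n(z)^K\prod_{i=1}^n\sum_{k=0}^3f_k\,e_k(x_1,x_2,x_3)z_i^k
=\sum_{\kappa_1\le n}f_0^n\,m_\kappa(r)\,e_n(z)^Ke_\kappa(z).
\]
Every $f_0^nm_\kappa(r)$ in this sum is $\succeq0$ by Lemma~\ref{HP.30}. It
remains to take the coefficient of $e_\nu(z)$.
\end{proof}

\end{document}
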